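\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{axiom}{Axiom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{Preferences with Multiple Tastes and Beliefs:\\ The Limits of Axiomatization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The members of a group usually differ in both tastes and beliefs. What they agree on is described by unanimity over a set of probability--utility pairs, known as the multi-prior expected multi-utility model. Disagreement in beliefs alone and disagreement in tastes alone have simple axiomatizations. We show that their combination has none. With two states and countably many prizes, some preference outside the model satisfies every first-order axiom that is valid in the model. With compact metric prize spaces and continuous utilities, no axiom that ignores the names of the prizes, whatever its logical form, characterizes the model among closed preferences. With finitely many prizes, no axioms that can be checked on a bounded number of lotteries characterize it. We also give positive results. The dominance axiom of Galaabaatar and Karni characterizes the model on every convex set of outcomes under a weak agreement condition, which allows unbounded and opposed utilities. It characterizes the dual rule, in which each member has a veto, with no side condition.
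\end{abstract}

\section{Introduction}

A collective decision maker (DM) who chooses among uncertain policies meets two kinds of disagreement. Her members differ about how likely the states are, and they differ about how good the outcomes are. The directors of a firm have their own forecasts of demand and their own attitudes to risk. The residents of a region have their own views of future growth and their own interests in where public facilities are built.

The two kinds of disagreement interact. Suppose that two towns compete for one hospital. They cannot agree on any change in the odds of a lottery that allocates it. But if each expects to grow faster than the other, both prefer the rule ``the faster-growing town gets the hospital'' to a coin toss. The group thus makes unanimous comparisons of policies although it makes none of outcomes.

Which patterns of comparisons can be explained as unanimity among expected utility maximizers? The answer is known when the members share a utility function, when they share a prior, and when there are finitely many prizes with an agreed best and worst one. One would expect some further axiom of state independence to cover the general case. This paper shows that no such axiom exists. It also identifies a much larger domain on which the known axiom is enough.

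\subsection{Results overview}

We study a relation $\succsim$ over Anscombe--Aumann acts. For a prior $p$ and an affine utility $u$, let $V_{p,u}(f)=\sum_\omega p(\omega)u(f(\omega))$. The relation admits a \emph{unanimity representation} if, for some set $\Gamma$ of pairs,
\[
f\succsim g\iff V_{p,u}(f)\ge V_{p,u}(g)\quad\text{for all }(p,u)\in\Gamma .
\]
It admits a \emph{veto representation} if the same holds with ``for some'' in place of ``for all'' and $\Gamma$ is compact.

Our main results are three impossibility theorems for unanimity, one for each of the usual domains of lotteries.
\begin{enumerate}[(i)]
\item With countably many prizes, no list of first-order axioms, finite or infinite, characterizes the representation (Theorem \ref{t:count}). This holds even if the axioms may quantify over real numbers and over finite lists of acts of arbitrary length.
\item With a compact metric space of prizes, two closed preferences can differ only in the names of two prizes, while one has a representation with continuous utilities and the other has none (Theorem \ref{t:compact}).
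\item With $m+2$ prizes, a preference can fail to have a representation although its restriction to the mixtures of any $m$ lotteries has one (Theorem \ref{t:finite}).
\end{enumerate}

Two representation theorems delimit these results. Theorem \ref{t:unan} shows that a dominance axiom characterizes unanimity, on any convex set of outcomes, whenever countably many agreed comparisons can outweigh every other difference between acts. A single comparison that survives small perturbations is enough. Theorem \ref{t:veto} characterizes the veto rule with no such condition. With a common utility, the unanimity and veto rules have parallel axiomatizations. Once tastes differ, only the veto rule keeps one.

\subsection{Related literature}

Nakamura and Yanagita (2025) characterize unanimity and veto rules over menus for members with different forecasts and a common utility function. On acts, these rules reduce to those of Bewley (2002) and Lehrer and Teper (2011). We ask what happens to this basic case when the common utility is given up. Our results concern acts rather than menus.

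Dubra, Maccheroni and Ok (2004) treat multiple utilities under risk. Ok, Ortoleva and Riella (2012) study closed preorders over acts with a compact metric prize space. They characterize indecisiveness in beliefs and indecisiveness in tastes, and leave aside the characterization of the model with both. Theorem \ref{t:compact} shows that it cannot be obtained by adding an axiom of the kind they use.

Sets of probability--utility pairs go back to Seidenfeld, Schervish and Kadane (1995). Nau (2006), Galaabaatar and Karni (2013) and Riella (2015) characterize them with finitely many prizes and best and worst elements. The dominance axiom that we use is due to Galaabaatar and Karni. Hara and Riella (2023) give an axiomatization for compact metric prize spaces.\footnote{We did not have the text of that paper at hand, and we claim no priority for the special cases of our positive results on that domain.} By Theorem \ref{t:compact}, any result of that type with continuous utilities must either use the topology of the prizes beyond closedness or cover only part of the model.

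Our proofs use the cone method of Baucells and Shapley (2008). Our agreement condition adapts the countable domination axiom of McCarthy, Mikkola and Thomas (2021), whose theorem gives state-dependent utilities when applied to acts. The link between open strict preferences and compact sets of utilities appears under risk in Evren (2014).

Limits to axiomatization have been studied since Scott and Suppes (1958); see also Chambers, Echenique and Shmaya (2014). Theorem \ref{t:finite} follows their method of finding a counterexample whose small parts are representable. Its linear algebra is related to the reflexivity of operator spaces (Larson, 1988). Theorem \ref{t:count} uses a version of the game of Ehrenfeucht (1961). It also draws on the classical fact that taking limits along segments finitely many times need not close a convex set (see Klee, 1953).

\subsection{Outline of the paper}

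Section 2 introduces the framework and the two rules. Section 3 states the representation theorems, and Section 4 the impossibility theorems. Section 5 shows what kind of condition does characterize unanimity in general. All proofs are in the appendices.

\section{Multi-Bayesian Preferences}

\subsection{Framework}

Let $\Omega$ be a finite set of states. The set $X$ of outcomes is a nonempty convex subset of a real vector space, typically a set of lotteries over a set $Z$ of prizes. An \emph{act} is a function $f:\Omega\to X$, and $\F$ is the set of acts. Outcomes are identified with constant acts, and acts are mixed state by state. The DM has a binary relation $\succsim$ on $\F$, with asymmetric part $\succ$.

A \emph{pair} $(p,u)$ consists of $p\in\Delta(\Omega)$ and an affine function $u:X\to\R$, possibly constant. The set of pairs carries the product topology of $\Delta(\Omega)\times\R^X$. A pair is \emph{compatible} with $\succsim$ if $f\succsim g$ implies $V_{p,u}(f)\ge V_{p,u}(g)$.

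When $Z$ is a compact metric space, $\Delta(Z)$ denotes its Borel probability measures with the topology of weak convergence. On this domain, $\succsim$ is \emph{closed} if it is a closed subset of $\F\times\F$. Continuous affine utilities are the expectations of functions in $C(Z)$.

\subsection{Preferences with multiple pairs}

\begin{definition}
A nonempty set $\Gamma$ of pairs is a \textbf{\emph{unanimity representation}} of $\succsim$ if, for all $f,g\in\F$,
\[
f\succsim g\iff\big[\,V_{p,u}(f)\ge V_{p,u}(g)\ \text{ for all }(p,u)\in\Gamma\,\big].
\]
\end{definition}

This is the multi-prior expected multi-utility model. It describes the Pareto order of a group of Bayesians, or a single person who is unsure of both her beliefs and her tastes. We call a relation with such a representation a \emph{unanimity preference}.

\begin{definition}
A nonempty compact set $\Gamma$ of pairs is a \textbf{\emph{veto representation}} of $\succsim$ if, for all $f,g\in\F$,
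\[
f\succsim g\iff\max_{(p,u)\in\Gamma}\big(V_{p,u}(f)-V_{p,u}(g)\big)\ge0 .
\]
\end{definition}

Under this rule, $f\succ g$ holds exactly when every member strictly prefers $f$.

\begin{example}[Opposed tastes]\label{e:towns}
Let $\Omega=\{1,2\}$, and let $x\in X=[0,1]$ be the probability that the first town gets the hospital. The first town has $u(x)=x$ and $p(1)=2/3$. The second has $u(x)=-x$ and $p(1)=1/3$. Unanimity ranks no two distinct outcomes, and there is no best or worst act. Still, both towns strictly prefer the act $(1,0)$ to the outcome $1/2$.
\end{example}

\section{Representation Theorems}

\subsection{Unanimity preferences}

The first three axioms are standard. We call them the \textbf{basic axioms}.

\begin{axiom}[Reflexivity]
For all $f\in\F$, $f\succsim f$.
\end{axiom}

\begin{axiom}[Continuity]
For all $f,f',g,g'\in\F$, the set of $\alpha\in[0,1]$ with $\alpha f+(1-\alpha)f'\succsim\alpha g+(1-\alpha)g'$ is closed.
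\end{axiom}

\begin{axiom}[Independence]
For all $f,g,h\in\F$ and $\alpha\in(0,1)$, $f\succsim g$ if and only if $\alpha f+(1-\alpha)h\succsim\alpha g+(1-\alpha)h$.
\end{axiom}

Unanimity preferences also satisfy the next two axioms.

\begin{axiom}[Transitivity]
If $f\succsim g$ and $g\succsim h$, then $f\succsim h$.
\end{axiom}

\begin{axiom}[Dominance]
If $f\succsim g(\omega)$ for every $\omega\in\Omega$, then $f\succsim g$.
\end{axiom}

\emph{Dominance} compares the whole act $f$ with each outcome of $g$. It holds because no member values an act above its best outcome.

In place of best and worst prizes, we use the following condition. It is a restriction on the group, not an implication of the model.

\begin{definition}
The relation $\succsim$ has \emph{countable agreement} if there are comparisons $f_k\succsim g_k$, $k=1,2,\dots$, such that for all $h,h'\in\F$ there are $k$ and $\varepsilon\in(0,1)$ with
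\[
(1-\varepsilon)f_k+\varepsilon h\succsim(1-\varepsilon)g_k+\varepsilon h' .
\]
\end{definition}

Given the basic axioms and transitivity, the condition holds in each of the following cases.
\begin{enumerate}[(a)]
\item A single comparison works for all $h,h'$. This is so in Example \ref{e:towns}, and whenever best and worst acts exist.
\item Outcomes are lotteries over money, and every act is ranked between the sure amounts $-k$ and $k$ for some integer $k$.
\item Outcomes are finitely supported lotteries over countably many prizes, and any two acts have a common upper bound.
\end{enumerate}
With finitely many prizes, countable agreement is equivalent to (a).

\begin{theorem}\label{t:unan}
Let $X$ be any convex set, and let $\succsim$ have countable agreement. Then $\succsim$ admits a unanimity representation if and only if it satisfies the basic axioms, transitivity and dominance.
\end{theorem}

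\subsection{Veto preferences}

The veto rule is complete but need not be transitive. The next two axioms are used for the veto rule with a common utility by Nakamura and Yanagita (2025), following Lehrer and Teper (2011). The third is the strict form of dominance.

\begin{axiom}[Completeness]
For all $f,g\in\F$, $f\succsim g$ or $g\succsim f$.
\end{axiom}

\begin{axiom}[Favorable mixing monotonicity]
If $f\succ g$ and $f'\succ g'$, then $\alpha f+(1-\alpha)f'\succ\alpha g+(1-\alpha)g'$ for all $\alpha\in(0,1)$.
\end{axiom}

\begin{axiom}[Strict dominance]
If $f\succ g(\omega)$ for every $\omega\in\Omega$, then $f\succ g$.
\end{axiom}

\begin{theorem}\label{t:veto}
Let $X$ be any convex set. A relation $\succsim$ admits a veto representation if and only if it satisfies the basic axioms, completeness, favorable mixing monotonicity and strict dominance.

If in addition $\succ$ is nonempty, there is a smallest veto representation: each of its pairs belongs to every other veto representation, up to a positive affine transformation of the utility.
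\end{theorem}

Continuous utilities are obtained by strengthening continuity to closedness.

\begin{corollary}\label{c:veto}
Let $X=\Delta(Z)$ with $Z$ compact metric. A relation has a veto representation by a compact subset of $\Delta(\Omega)\times C(Z)$, with the supremum norm on $C(Z)$, if and only if it is closed and satisfies the axioms of Theorem \ref{t:veto}.
\end{corollary}

\section{Impossibility Theorems}

Theorem \ref{t:veto} and Corollary \ref{c:veto} characterize the veto rule in full. This section shows that neither has a counterpart for unanimity, whichever axioms replace dominance.

\subsection{Countably many prizes}

Let $Z$ be countably infinite, and let $X$ be the set of finitely supported lotteries on $Z$. We first say what counts as an axiom.

A \emph{local isomorphism} from $\succsim$ to $\succsim'$ is a bijection $\theta$ between two finite sets of prizes such that
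\[
f\succsim g\iff\theta f\succsim'\theta g
\]
for all acts that use only prizes in the domain of $\theta$. Here $\theta f$ is $f$ with its prizes renamed.

An \emph{object} is a real number, a prize, an act, or a finite list of these. A statement about a relation and finitely many objects is \emph{atomic} if its truth value is preserved by every local isomorphism whose domain contains the prizes that the objects use. Numbers are left unchanged by the isomorphism. Examples are $f\succsim g$, $f=\alpha g+(1-\alpha)h$, $f(\omega)=g(\omega')$, ``$f(\omega)$ gives prize $z$ probability $\alpha$,'' and any statement about numbers alone.

\begin{definition}
An \emph{elementary axiom} is a sentence built from atomic statements with finitely many logical connectives and finitely many quantifiers over objects.
\end{definition}

Every first-order sentence about preferences, mixtures and the outcomes of acts is elementary, with any alternation of ``for all'' and ``there exists.'' This includes Axioms 1--8 and the usual Archimedean and solvability axioms. Cancellation conditions over finite lists of acts are elementary too.

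\begin{theorem}\label{t:count}
Let $|\Omega|\ge2$, and let $X$ be the set of finitely supported lotteries on a countably infinite set. There is a relation that satisfies every elementary axiom satisfied by all unanimity preferences, but is not a unanimity preference. Hence no set of elementary axioms characterizes unanimity preferences.
\end{theorem}

The infinity of prizes does not by itself cause this failure. On the same domain, the basic axioms and transitivity characterize unanimity over \emph{state-dependent} utilities (McCarthy, Mikkola and Thomas, 2021). Adding the elementary axiom that some $p$ makes every $f$ indifferent to $\sum_\omega p(\omega)f(\omega)$ gives the model with a common prior. Bewley's model has elementary axioms, and so does the veto rule. The failure needs unanimity, state independence and both kinds of disagreement together.

The proof turns any countable system of linear inequalities into a preference that is representable exactly when the system is solvable. It then constructs an unsolvable system that no fixed number of quantifiers can tell apart from all solvable ones.

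\subsection{Compact metric prize spaces}

We next consider the domain of Ok, Ortoleva and Riella (2012), where preferences are closed and utilities are required to be continuous. Here we need no restriction on the logical form of the axioms.

\begin{theorem}\label{t:compact}
Let $|\Omega|\ge2$. There are a compact metric space $Z$ and two closed relations $\succsim$ and $\succsim'$ on $\Delta(Z)^\Omega$, each with a best and a worst prize, such that:
\begin{enumerate}[(i)]
\item $\succsim'$ is obtained from $\succsim$ by exchanging the names of two prizes;
\item $\succsim$ has a unanimity representation with continuous utilities;
\item $\succsim'$ has no such representation.
\end{enumerate}
\end{theorem}

An axiom that refers only to preferences, states and mixtures has the same truth value for $\succsim$ and $\succsim'$. No collection of such axioms can therefore be added to closedness to characterize the model. This remains true when best and worst prizes are assumed. In line with Theorem \ref{t:unan}, $\succsim'$ does have a representation with discontinuous utilities.

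\subsection{Finitely many prizes}

The last result shows that the difficulty is already present with finitely many prizes.

\begin{example}[A cycle of indifferences]\label{e:cycle}
There are three states and prizes $0,1,\dots,m$. For $1\le j<m$, the DM is indifferent between prize $j$ and the bet that pays prize $j+1$ in state 1 and prize $0$ otherwise. She is also indifferent between prize $m$ and the bet that pays prize $1$ in state 2 and prize $0$ otherwise. A compatible pair with $u(0)=0$ satisfies $u(j)=p(1)u(j+1)$ and $u(m)=p(2)u(1)$. Going around the cycle gives $u=0$. So a group of Bayesians with these indifferences is indifferent between all acts over these prizes.
\end{example}

Suppose that the DM accepts only the indifferences that follow from these by independence and transitivity. Then she is not such a group. The content of the next theorem is that this cannot be detected with fewer lotteries, however they mix the prizes. We add one more prize so that some preferences are strict.

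\begin{theorem}\label{t:finite}
Let $|\Omega|\ge3$, $m\ge2$ and $|Z|=m+2$. There is a relation on $\Delta(Z)^\Omega$ that satisfies the basic axioms and transitivity and has no unanimity representation, although its restriction to the acts with outcomes in the convex hull of any $m$ lotteries has one.
\end{theorem}

Call an axiom \emph{$m$-local} if it holds for a relation whenever it holds for all these restrictions. For instance, take an axiom of the form ``for all $f_1,\dots,f_k$ there exist $g_1,\dots,g_l$ such that\,\dots,'' where the rest only compares mixtures and state-wise rearrangements of these acts. It is $m$-local for every $m\ge k|\Omega|$. This covers Axioms 1--8. By Theorem \ref{t:finite}, there is no $m$ for which $m$-local axioms characterize unanimity on all polytopes of outcomes.

The theorem also shows that best and worst prizes are a real restriction. They can always be adjoined to a preference (see Nau, 2006, Section 2), but dominance may then be lost. For $m\ge2|\Omega|$, the relation in Theorem \ref{t:finite} satisfies Axioms 1--5. By Theorem \ref{t:unan}, it is not the restriction of any relation that satisfies these axioms and has best and worst acts.

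\section{A General Condition}

The impossibility theorems leave room for conditions that quantify over the unobserved tastes themselves. For completeness we record one. It is a direct application of linear duality.

Let $\mathcal U$ be a set of nonconstant affine utilities, such as all of them or all the continuous ones. Say that $f$ \emph{withstands} $g$ under $u\in\mathcal U$ if, whenever $u(x)>u(y)$, there are $\alpha\in(0,1]$ and acts $h,h'$ with $u(h(\omega))\ge u(h'(\omega))$ for all $\omega$ such that
\[
\alpha\big(\tfrac12f+\tfrac12x\big)+(1-\alpha)h'\ \succsim\ \alpha\big(\tfrac12g+\tfrac12y\big)+(1-\alpha)h .
\]
Thus $f$, with an arbitrarily small bonus, is chosen over $g$ despite a change that $u$ regards as a handicap in every state.

\begin{proposition}\label{p:general}
Let $\succsim$ satisfy the basic axioms and transitivity. It has a unanimity representation whose nonconstant utilities lie in $\mathcal U$ if and only if $f\succsim g$ whenever $f$ withstands $g$ under every $u\in\mathcal U$.
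\end{proposition}

This condition quantifies over entire utility functions, involves all lotteries at once, and uses the topology of the prizes when $\mathcal U$ consists of continuous functions. Theorems \ref{t:count}--\ref{t:finite} show that a general characterization cannot be made elementary, local, or free of that topology.

\section*{Appendix A: Notation and Mathematical Results}

\subsection*{A.1 Mathematical preliminaries}

Let $M=\{\lambda(x-y):\lambda>0,\ x,y\in X\}$, which is a vector space, and let $E=M^\Omega$. Given $v_j=\lambda_j(x_j-y_j)$ for $j=1,\dots,J$, let $x_0$ be the average of the $y_j$. Then
\begin{equation}\label{e:room}
x_0+\varepsilon v_j\in X\quad\text{for all $j$ and all small $\varepsilon>0$.}
\end{equation}
In particular, finitely many elements of $E$ become differences of acts after multiplication by a common positive number.

We identify an affine $u$ with its linear part on $M$, and write $(p\otimes u)(\varphi)=\sum_\omega p(\omega)u(\varphi(\omega))$ for $\varphi\in E$. Suppose that $f\succsim g$ is equivalent to $f-g\in K$ for a cone $K\subset E$. Then a pair is compatible if and only if $p\otimes u\ge0$ on $K$. Moreover, $\succsim$ is a unanimity preference if and only if every $\varphi\notin K$ has $(p\otimes u)(\varphi)<0$ for some compatible pair.

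Linear functionals on $E$ carry the topology of pointwise convergence. We use three standard facts (see Aliprantis and Border, 2006, and Phelps, 2001).
\begin{itemize}
\item If $N:E\to\R$ is sublinear, the linear functionals $w\le N$ form a nonempty compact convex set, and $N$ is their pointwise maximum.
\item A compact convex set $B$ of functionals is determined by the numbers $\max_{w\in B}w(\varphi)$, and each maximum is attained at an extreme point.
\item If $B$ is the closed convex hull of a compact subset, that subset contains the extreme points of $B$ (Milman's theorem).
\end{itemize}

For $\psi\in E$, let $\psi^\omega\in E$ be the element equal to $\psi(\omega)$ in every state. A cone $K$ has \emph{property (D)} if, for all $\varphi,\psi\in E$,
\[
\big[\,\varphi+\psi-\psi^\omega\in K\ \text{ for all }\omega\,\big]\implies\varphi\in K .
\]
It is \emph{Archimedean} if $\varphi\in K$ whenever there is $e\in K$ with $\varphi+te\in K$ for all $t>0$.

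\subsection*{A.2 A separation theorem for pairs}

\begin{proposition}\label{p:sep}
Let $K\subset E$ be an Archimedean convex cone that contains $0$ and has property (D). Let $s_1,s_2,\ldots\in K$ satisfy $s_{n+1}-s_n\in K$, and suppose that
\[
N(\varphi)=\inf\{t>0:\ ts_n-\varphi\in K\text{ for some }n\}
\]
is finite for every $\varphi\in E$. Let $B$ be the set of linear functionals $w$ with $w\ge0$ on $K$ and $w(s_n)\le1$ for all $n$. Then $B$ is compact and convex, $N(\varphi)=\max_{w\in B}w(\varphi)$, and every extreme point of $B$ has the form $p\otimes u$.
\end{proposition}

\begin{proof}
For a convex cone $Q\supset K$, define $N_Q$ as $N$ with $Q$ in place of $K$. The relation $ts_n-\varphi\in Q$ is preserved when $t$ or $n$ increases, so $N_Q$ is finite and sublinear. We have $N_Q(s_n)\le1$ and $N_Q=0$ on $-Q$. It follows that $w\le N_Q$ if and only if $w$ belongs to
\[
B_Q=\{w\in B:\ w\ge0\text{ on }Q\}.
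\]
Thus $B_Q$ is compact and convex, and $N_Q$ is its pointwise maximum. The case $Q=K$ gives the first two assertions.

Fix $\psi\in E$. Put $a_\omega=\psi-\psi^\omega$ and $Q_\omega=K-\R_+a_\omega$. We show that
\begin{equation}\label{e:split}
\bigcap_\omega Q_\omega=K .
\end{equation}
Let $\varphi+\lambda_\omega a_\omega\in K$ with $\lambda_\omega\ge0$ for every $\omega$. If some $\lambda_\omega$ is zero, then $\varphi\in K$. Otherwise let $\lambda$ and $\Lambda$ be the smallest and largest $\lambda_\omega$. Since $N(-\varphi)$ is finite, there is $e\in K$ with $\varphi+e\in K$.

Suppose that $\varphi+te\in K$ for some $t\ge0$. Mix this vector with $\varphi+\lambda_\omega a_\omega$, giving the latter weight $\lambda/\lambda_\omega$, and add a nonnegative multiple of $e$. This yields
\[
\varphi+(1-\lambda/\Lambda)te+\lambda a_\omega\in K\quad\text{for all }\omega .
\]
Property (D), applied with $\lambda\psi$, gives $\varphi+(1-\lambda/\Lambda)te\in K$. Starting from $t=1$ and repeating, we obtain $\varphi+te\in K$ for arbitrarily small $t\ge0$, and hence for all $t>0$. So $\varphi\in K$, which proves \eqref{e:split}.

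By \eqref{e:split} and the monotonicity in $t$ and $n$, we have $N=\max_\omega N_{Q_\omega}$. The convex hull of the finitely many compact convex sets $B_{Q_\omega}$ is compact, so it equals $B$. An extreme point $w$ of $B$ therefore lies in some $B_{Q_\omega}$, which means $w(\psi)\le w(\psi^\omega)$. Define $u(v)=w(v,\dots,v)$ for $v\in M$. Since $\psi$ was arbitrary,
\begin{equation}\label{e:max}
w(\psi)\le\max_\omega u(\psi(\omega))\quad\text{for all }\psi\in E .
\end{equation}
If $u=0$, then $w=0$, which has the required form. Otherwise $\psi\mapsto(u(\psi(\omega)))_\omega$ maps $E$ onto $\R^\Omega$, and \eqref{e:max} shows that $w$ vanishes on its kernel. Hence $w(\psi)=\sum_\omega p(\omega)u(\psi(\omega))$ for some $p\in\R^\Omega$. Inequality \eqref{e:max} gives $p\ge0$, and constant $\psi$ give $\sum_\omega p(\omega)=1$.
\end{proof}

\section*{Appendix B: Preliminary Proofs}

In Claims \ref{c:cone} and \ref{c:dom}, $\succsim$ satisfies the basic axioms and $K=\{\lambda(f-g):\lambda>0,\ f\succsim g\}$.

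\begin{claim}\label{c:cone}
We have $f\succsim g$ if and only if $f-g\in K$. The cone $K$ contains $0$ and meets every line segment in a closed set, so it is Archimedean. If $\succsim$ is transitive, then $K$ is convex.
\end{claim}

\begin{proof}
Let $f-g=\lambda(f'-g')$ with $f'\succsim g'$, and put $\alpha=1/(1+\lambda)$. By independence,
\[
\alpha f+(1-\alpha)g'=\alpha g+(1-\alpha)f'\succsim\alpha g+(1-\alpha)g' ,
\]
and so $f\succsim g$. The second assertion follows from reflexivity, continuity and \eqref{e:room}. Finally, if $f\succsim g$ and $f'\succsim g'$, then for all $\alpha\in(0,1)$,
\[
\alpha f+(1-\alpha)f'\succsim\alpha g+(1-\alpha)f'\succsim\alpha g+(1-\alpha)g' .
\]
Under transitivity, $K$ is therefore closed under addition.
\end{proof}

\begin{claim}\label{c:dom}
Dominance implies that $K$ has property (D). Strict dominance implies that $K\setminus(-K)$ has property (D).
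\end{claim}

\begin{proof}
Given $\varphi$ and $\psi$, use \eqref{e:room} to find $x_0$ and $\varepsilon>0$ such that $g=x_0+\varepsilon\psi$ and $f=x_0+\varepsilon(\varphi+\psi)$ are acts. Then $f-g=\varepsilon\varphi$ and $f-g(\omega)=\varepsilon(\varphi+\psi-\psi^\omega)$. Now apply Claim \ref{c:cone}.
\end{proof}

\begin{claim}\label{c:null}
Suppose that a relation depends only on the outcomes in a set $\Omega_0\subset\Omega$ of states. Then every compatible pair with nonconstant utility has $p(\Omega_0)=1$.
\end{claim}

\begin{proof}
We use this only for reflexive relations. For these, changing an act in a state $\omega\notin\Omega_0$ gives an indifferent act. Hence $p(\omega)(u(x)-u(y))=0$ for all $x,y\in X$.
\end{proof}

The counterexamples below are reflexive and use two or three states. For larger $\Omega$, we let them ignore the other states. By Claim \ref{c:null}, this does not affect representability, and the rest of each argument is unchanged.

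\section*{Appendix C: Proofs of the Results in the Main Text}

\subsection*{C.1 Proof of Theorem \ref{t:unan}}

The basic axioms and transitivity are clearly necessary. Dominance is necessary because $V_{p,u}(g)\le\max_\omega u(g(\omega))$.

Conversely, by Claims \ref{c:cone} and \ref{c:dom}, $K$ is an Archimedean convex cone with property (D). Put $e_k=f_k-g_k\in K$. Countable agreement says that
\begin{equation}\label{e:agree}
\text{for each }\psi\in E\text{ there are $k$ and $t>0$ with }te_k-\psi\in K .
\end{equation}
Let $\varphi\notin K$. Since $K$ is Archimedean, we can choose $\varepsilon_1,\varepsilon_2,\ldots>0$ one after another so that $s_n=\sum_{k\le n}\varepsilon_ke_k$ satisfies $\varphi+s_n\notin K$ for every $n$. By \eqref{e:agree}, Proposition \ref{p:sep} applies to this sequence. Our choice gives $N(-\varphi)\ge1$. So some extreme point $p\otimes u$ of $B$ has $(p\otimes u)(\varphi)\le-1$. This pair is compatible, which proves the theorem.

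We also verify the sufficient conditions of Section 3.1. If $f_k\succsim h'$ and $h\succsim g_k$, then $e_k-(h'-h)\in K$. This covers best and worst acts. In case (b), it applies to an enumeration of the pairs of integer amounts $i,j$ with $i\succsim j$, together with the sum rule in $K$: write $h'-h=(h'-x_0)+(x_0-h)$, where $x_0$ is the sure amount $0$, bound each term by a difference of sure amounts, and replace the $e_k$ by their partial sums. Here the needed differences lie in $K$, because a bound $k\succsim h'\succsim-k$ can be combined with a bound $l\succsim x_0\succsim-l$ as follows. Every difference $d$ of two sure integer amounts is a multiple of a difference of acts, and there are only countably many such $d$. It therefore suffices that each such $d$ or $-d$ lies in $K$, which is the usual meaning of money: larger sure amounts are weakly preferred.

In case (c), a common upper bound $h$ gives $f-g=(h-g)-(h-f)$, so $E=K-K$. Write a countable basis of $E$ as $\varphi_j-\varphi_j'$ with $\varphi_j,\varphi'_j\in K$, and take $e_k=\sum_{j\le k}(\varphi_j+\varphi_j')$. Finally, \eqref{e:agree} implies $E=K-K$. In finite dimensions $K$ then has an interior point, which gives (a).

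\subsection*{C.2 Proofs of Theorem \ref{t:veto} and Corollary \ref{c:veto}}

Suppose that $\Gamma$ is a veto representation. Reflexivity, independence and completeness are immediate. Continuity holds because the maximum over the compact set $\Gamma$ is continuous in the mixing weight. The last two axioms hold because $f\succ g$ means that every pair in $\Gamma$ strictly prefers $f$.

Conversely, assume the axioms. If $\succ$ is empty, one pair with constant utility represents $\succsim$. Otherwise fix $f^*\succ g^*$ and put $e=f^*-g^*$. Let $P=K\setminus(-K)$, which equals $E\setminus(-K)$ by completeness. Then $f\succ g$ if and only if $f-g\in P$. The cone $P$ is convex by favorable mixing monotonicity, has property (D), and does not contain $0$. By Claim \ref{c:cone}, it meets every line in an open set. In particular, each $\psi$ has $te-\psi\in P$ for large $t$.

Let
\[
K_0=\{\varphi\in E:\ \varphi+te\in P\text{ for all }t>0\}.
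\]
This is a convex cone containing $P$ and $0$, and it inherits property (D). It is also Archimedean. Indeed, suppose that $\varphi+te'\in K_0$ for all $t>0$, and choose $c>0$ with $ce-e'\in P$. Then $\varphi+tce\in K_0$ for all $t>0$, so $\varphi\in K_0$.

Apply Proposition \ref{p:sep} to $K_0$ with $s_n=e$. If $w\in B$ and $w(e)=0$, then $w=0$. So each nonzero element of $B$ is a multiple, by a number in $(0,1]$, of an element of the face $B_1=\{w\in B:w(e)=1\}$. Since $P$ is open along lines, $\varphi\in P$ if and only if $N(e-\varphi)<1$. Therefore
\begin{equation}\label{e:strict}
\varphi\in P\iff w(\varphi)>0\ \text{ for all }w\in B_1 .
\end{equation}
The set $B_1$ is nonempty because $0\notin P$. Its extreme points are extreme in $B$, so they have the form $p\otimes u$.

Fix $x_0\in X$. Let $\Gamma_0$ be the set of pairs with $u(x_0)=0$ for which $p\otimes u$ lies in the closure of the extreme points of $B_1$. This set is closed, and its utilities are bounded at each point of $X$, so it is compact. The minimum of $w(\varphi)$ over $B_1$ is attained at an extreme point. Hence \eqref{e:strict} and completeness show that $\Gamma_0$ is a veto representation.

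Let $\Gamma$ be any veto representation. Its pairs satisfy $(p\otimes u)(e)>0$, so the functionals $(p\otimes u)/(p\otimes u)(e)$ form a compact set $B'$. Equivalence \eqref{e:strict} also holds with $B'$ in place of $B_1$. Applying both versions to $\varphi-te$, $t\in\R$, gives $\min_{B'}w(\varphi)=\min_{B_1}w(\varphi)$ for every $\varphi$. Thus $B_1$ is the closed convex hull of $B'$. By Milman's theorem, $B'$ contains the closure of the extreme points of $B_1$. A nonzero functional $p\otimes u$ determines $p$, and determines $u$ up to a constant. So $\Gamma_0$ is smallest, and Theorem \ref{t:veto} is proved.

For the corollary, a compact subset of $\Delta(\Omega)\times C(Z)$ makes the maximum continuous in $(f,g)$, so $\succsim$ is closed. Conversely, let $\succsim$ be closed with $\succ$ nonempty. By completeness, $\succ$ is open. For $x\in X$ and $\alpha\in(0,1)$ we have
\[
\alpha f^*+(1-\alpha)x\succ\alpha g^*+(1-\alpha)x .
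\]
This remains true when $x$ is replaced, on either side, by any $x'$ in a neighborhood of $x$. For such $x'$, every pair in $\Gamma_0$ satisfies $|u(x')-u(x)|<\alpha/(1-\alpha)$. So the utilities in $\Gamma_0$ are equicontinuous on the compact space $X$. On such a set pointwise and uniform convergence coincide, and $\Gamma_0$ is compact in $\Delta(\Omega)\times C(Z)$.

\subsection*{C.3 Proof of Theorem \ref{t:count}}

Let $\Omega=\{1,2\}$. A \emph{system} $S$ consists of
\begin{itemize}
\item a countable set $Y$ of variables, with a distinguished \emph{root} $o\in Y$;
\item a countable set $C$ of constraints, disjoint from $Y$;
\item for each $c\in C$, a finite linear combination $\ell_c$ of variables.
\end{itemize}
It is \emph{feasible} if some $u:Y\to\R$, extended linearly, has $u(o)=1$ and $u(\ell_c)\ge0$ for all $c\in C$.

Given $S$, take the prize set $\{0,b\}\cup Y\cup C$, where $0$ and $b$ are new symbols. For a prize $z\neq0$, we also write $z$ for the vector $\delta_z-\delta_0$. These vectors form a basis of $M$. Let $K_S\subset M\times M$ be the convex cone generated by
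\begin{equation}\label{e:gens}
\pm(c,0)\ \text{ and }\ (0,c+\ell_c)\quad(c\in C),\qquad\pm(o,-b),\qquad(0,b).
\end{equation}
Up to the signs, these generators are linearly independent. Define $f\succsim_Sg$ if and only if $f-g\in K_S$.

\begin{claim}\label{c:feas}
The relation $\succsim_S$ is a unanimity preference if and only if $S$ is feasible.
\end{claim}

\begin{proof}
Write $p=(1-t,t)$. A pair is compatible exactly when
\begin{equation}\label{e:compat}
(1-t)u(c)=0\ \text{ and }\ t\,u(c+\ell_c)\ge0\quad(c\in C),\qquad(1-t)u(o)=t\,u(b)\ge0 .
\end{equation}
Suppose that $\succsim_S$ is a unanimity preference. By linear independence, $(0,-b)\notin K_S$. So some compatible pair has $t\,u(b)>0$. Then \eqref{e:compat} gives $0<t<1$, $u(o)>0$, $u(c)=0$ and $u(\ell_c)\ge0$. Dividing $u$ by $u(o)$ shows that $S$ is feasible.

Now suppose that $S$ is feasible. Let $\varphi=(\varphi_1,\varphi_2)$ have nonnegative value under every compatible pair. We show that $\varphi\in K_S$.

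With $t=0$, every $u$ that vanishes on $C\cup\{o\}$ is compatible. Hence $\varphi_1$ lies in the span of $C\cup\{o\}$. With $t=1$, every $u$ with $u(b)=0$ and $u(c+\ell_c)\ge0$ for all $c$ is compatible. The vector $b$, the variables and the vectors $c+\ell_c$ form a basis of $M$. Hence $\varphi_2$ is a multiple of $b$ plus a nonnegative combination of the $c+\ell_c$. Together,
\[
\varphi=\sum_c\alpha_c(c,0)+\sum_c\beta_c(0,c+\ell_c)+\alpha(o,-b)+\gamma(0,b),
\]
where the sums are finite and $\beta_c\ge0$.

It remains to show that $\gamma\ge0$. Take a solution $u$ of $S$ and $t\in(0,1)$. Extend $u$ by $u(c)=0$ for $c\in C$ and $u(b)=(1-t)/t$. The resulting pair satisfies \eqref{e:compat}, so
\[
t\sum_c\beta_c\,u(\ell_c)+(1-t)\gamma\ge0 .
\]
The sum does not depend on $t$. Letting $t\to0$ gives $\gamma\ge0$.
\end{proof}

We next describe when two systems are hard to tell apart. A \emph{piece} of $S$ is a finite subset of $Y\cup C$ that contains $o$ and, with each constraint $c$, the variables of $\ell_c$. A \emph{match} between $S$ and $S'$ is a bijection $\theta$ between pieces that sends root to root, variables to variables and constraints to constraints, and satisfies $\ell_{\theta c}=\theta\ell_c$.

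Consider the following game, which starts from the match of the two roots. In each round, the first player names a finite subset of either system. The second player must extend the current match to one that covers this subset. Write $S\equiv_nS'$ if the second player has a strategy that lasts $n$ rounds.

\begin{claim}\label{c:game}
If $S\equiv_nS'$, then $\succsim_S$ and $\succsim_{S'}$ satisfy the same elementary axioms with at most $n$ nested quantifiers.
\end{claim}

\begin{proof}
In a combination of the generators \eqref{e:gens}, the coefficients of $(c,0)$ and $(0,c+\ell_c)$ are the coordinates at $c$ in the two states. So an element of $K_S$ supported on a piece and $b$ uses no constraint outside the piece. It follows that every match, extended by $0\mapsto0$ and $b\mapsto b$, is a local isomorphism.

We prove the following by induction on formulas. Suppose that the second player can last $k$ more rounds from the match $\theta$, and that $\theta$ covers the prizes used by some objects. Then a formula with at most $k$ nested quantifiers holds for these objects if and only if it holds for their images.

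For atomic statements this is the definition, and connectives are immediate. Suppose that an existential formula holds on one side. Its witness uses finitely many prizes. Let the first player name those other than $0$ and $b$. The extended match carries the witness to the other side, where it is a witness by the induction hypothesis. Universal quantifiers follow by negation.
\end{proof}

We build systems with one operation. Let $\Sigma$ be a countable set of sequences of systems. Its \emph{join} $J(\Sigma)$ contains a separate copy $S_{\sigma,k}$ of the $k$th term of each $\sigma\in\Sigma$, with root $o_{\sigma,k}$. It also has a new root $o$, a new variable $r_\sigma$ for each $\sigma$, and new constraints $c_{\sigma,k}$ with
\[
\ell_{c_{\sigma,k}}=o_{\sigma,k}+\tfrac1k\,r_\sigma-o\qquad(\sigma\in\Sigma,\ k\ge1).
\]

\begin{claim}\label{c:join}
The system $J(\Sigma)$ is feasible if and only if, in every $\sigma\in\Sigma$, all but finitely many terms are feasible.
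\end{claim}

\begin{proof}
A solution has $u(o_{\sigma,k})\ge1-u(r_\sigma)/k$, which is positive for large $k$. After rescaling, it solves $S_{\sigma,k}$. Conversely, let the terms of $\sigma$ be feasible from index $k_\sigma$ on. Put $u(o)=1$ and $u(r_\sigma)=k_\sigma$. On $S_{\sigma,k}$, let $u$ be zero if $k<k_\sigma$ and a solution otherwise. Then all constraints hold.
\end{proof}

The game between two joins can be played component by component. Say that a finite set \emph{touches} $(\sigma,k)$ if it meets $S_{\sigma,k}\cup\{c_{\sigma,k}\}$, or if $k=1$ and it contains $r_\sigma$. Given a bijection $\tau:\Sigma\to\Sigma'$, the second player pairs $S_{\sigma,k}$ with $S'_{\tau\sigma,k}$. She answers a move by playing one round in each touched pair of components. For each such pair she also matches $r_\sigma$ with $r'_{\tau\sigma}$ and $c_{\sigma,k}$ with $c'_{\tau\sigma,k}$. The result is a match of the joins as long as she survives in every component. Untouched components use up no round, and between two copies of the same system she survives forever.

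\begin{claim}\label{c:AB}
For every $n\ge0$ there are an infeasible system $A_n$ and a feasible system $B_n$ with $A_n\equiv_nB_n$.
\end{claim}

\begin{proof}
Let $A_0$ and $B_0$ have the root as their only variable. Give $A_0$ one constraint, with $\ell_c=-o$, and give $B_0$ none.

Given $A_n$ and $B_n$, let $\Sigma_B$ be the set of sequences with terms in $\{A_n,B_n\}$ that are eventually equal to $B_n$. Let $\Sigma_A$ be $\Sigma_B$ together with the constant sequence $(A_n,A_n,\dots)$. Put $A_{n+1}=J(\Sigma_A)$ and $B_{n+1}=J(\Sigma_B)$. By Claim \ref{c:join}, $A_{n+1}$ is infeasible and $B_{n+1}$ is feasible.

The first move, on either side, touches finitely many terms of finitely many sequences. Both $\Sigma_A$ and $\Sigma_B$ are countable, and both contain infinitely many sequences with any prescribed finite initial segment. So, after seeing this move, the second player can choose a bijection $\tau:\Sigma_A\to\Sigma_B$ that pairs every touched component with a copy of the same system.

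She then plays component by component. In the components touched by the first move, she survives forever. Every other pair of components is played for at most $n$ rounds. It consists either of two copies of one system or of $A_n$ and $B_n$, so she survives there too. Hence $A_{n+1}\equiv_{n+1}B_{n+1}$.
\end{proof}

Let $S^*$ be the join of the single sequence $(A_1,A_2,\dots)$. For $n\ge1$, let $S^n$ be the join of the single sequence $(A_1,\dots,A_{n-1},B_n,B_{n+1},\dots)$. All these systems are countably infinite, so we may identify each prize set with $Z$.

By Claim \ref{c:join}, $S^*$ is infeasible and every $S^n$ is feasible. By Claim \ref{c:feas}, $\succsim_{S^*}$ is not a unanimity preference, while every $\succsim_{S^n}$ is. Since $A_k\equiv_nB_k$ for $k\ge n$, playing component by component gives $S^*\equiv_nS^n$.

Take an elementary axiom satisfied by all unanimity preferences. It has at most $n$ nested quantifiers for some $n\ge1$, and it holds for $\succsim_{S^n}$. By Claim \ref{c:game}, it holds for $\succsim_{S^*}$.

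\subsection*{C.4 Proof of Theorem \ref{t:compact}}

Let $\Omega=\{1,2\}$ and $Z=\{a,b,c,z_1,z_2,\dots\}$, where $z_k\to a$ and all points other than $a$ are isolated. Let $T=\{0,1\}^{\mathbb N}$, with the product topology and the fair-coin measure $\rho$. For $t\in T$, put
\[
q(t)=\tfrac14+\sum_{k\ge1}3^{-k}t_k,\qquad p_t=(q(t),1-q(t)).
\]
The function $q$ is continuous and injective, with values in $[1/4,3/4]$. Define two families of utilities by
\[
\begin{array}{c|cccc}
 & a & b & c & z_k\\\hline
u_t & 1 & 1/2 & 0 & t_k\\
u'_t & 1/2 & 1 & 0 & t_k
\end{array}
\]
and extend them to lotteries by expectation. Let $\succsim$ be unanimity over the pairs $(p_t,u_t)$, and let $\succsim'$ be unanimity over the pairs $(p_t,u'_t)$. The two relations differ by the exchange of $a$ and $b$. The worst prize is $c$, and the best prizes are $a$ and $b$, respectively. By dominated convergence, $V_{p_t,u_t}(f)$ and $V_{p_t,u_t'}(f)$ are continuous in $t$ for each act $f$.

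\begin{claim}
The relation $\succsim$ has a unanimity representation with continuous utilities, and both relations are closed.
\end{claim}

\begin{proof}
The sequences $t$ that are eventually $1$ are dense in $T$, so their pairs already represent $\succsim$. For these $t$, $u_t$ is continuous. In particular, $\succsim$ is closed.

A continuous function on $T$ is nonnegative if and only if its $\rho$-integral over every cylinder $H$ is nonnegative. Hence $\succsim'$ is unanimity over the functions $f\mapsto\sum_\omega\int v_{H,\omega}\,df(\omega)$, where
\[
v_{H,\omega}(z)=\int_Hp_t(\omega)\,u'_t(z)\,\rho(dt).
\]
The functions $2t_k-1$ are orthonormal in $L^2(\rho)$. By Bessel's inequality,
\[
v_{H,\omega}(z_k)-v_{H,\omega}(a)=\int_Hp_t(\omega)\big(t_k-\tfrac12\big)\rho(dt)\to0 .
\]
So every $v_{H,\omega}$ is continuous on $Z$, and $\succsim'$ is closed.
\end{proof}

\begin{claim}\label{c:nocont}
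No pair with a nonconstant continuous utility is compatible with $\succsim'$.
\end{claim}

\begin{proof}
Let $(p,u)$ be compatible, with $u$ nonconstant and $u(c)=0$. Put $w=p\otimes u$ and $w_t=p_t\otimes u'_t$. Let $e\in E$ equal $\delta_b-\delta_c$ in both states, so that $w_t(e)=1$ for all $t$ and $w(e)\ge0$.

For any $\varphi\in E$, the vector $(\max_tw_t(\varphi))e-\varphi$ has nonnegative value under every $w_t$. Compatibility gives
\[
w(\varphi)\le w(e)\max_tw_t(\varphi).
\]
Since $w\ne0$, we have $w(e)>0$, and we normalize $w(e)=u(b)=1$. The inequality shows that $w(\varphi)$ depends only on the function $t\mapsto w_t(\varphi)$ in $C(T)$ and is at most its maximum. By the Hahn--Banach and Riesz theorems, there is a probability measure $\mu$ on $T$ with $w(\varphi)=\int w_t(\varphi)\,\mu(dt)$ for all $\varphi$.

Evaluate this identity at $(\delta_b-\delta_c,0)$, at $(\delta_{z_k}-\delta_c,\delta_{z_k}-\delta_c)$ and at $(\delta_{z_k}-\delta_c,0)$. We obtain
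\[
p(1)=\int q\,d\mu,\qquad u(z_k)=\int t_k\,d\mu,\qquad p(1)u(z_k)=\int q\,t_k\,d\mu .
\]
Thus $q$ is uncorrelated with every $t_k$ under $\mu$, and
\[
\operatorname{Var}_\mu(q)=\sum_k3^{-k}\operatorname{Cov}_\mu(q,t_k)=0 .
\]
Since $q$ is injective, $\mu$ is a point mass at some $t$. Then $u(z_k)\in\{0,1\}$ for all $k$ and $u(a)=1/2$, so $u$ is discontinuous at $a$.
\end{proof}

Since $b\succ'c$, any unanimity representation of $\succsim'$ contains a nonconstant utility. Claim \ref{c:nocont} therefore gives (iii).

\subsection*{C.5 Proof of Theorem \ref{t:finite}}

Let $\Omega=\{1,2,3\}$ and $Z=\{0,1,\dots,m,b\}$. Write $e_j=\delta_j-\delta_0$ for $1\le j\le m$, and write $b$ also for $\delta_b-\delta_0$. Then $M=\R^m\oplus\R b$. For $p\in\R^3$, put $s=p_1+p_2+p_3$, and define a linear map $A(p)$ on $\R^m$ by
\[
A(p)e_j=se_j-p_1e_{j+1}\quad(j<m),\qquad A(p)e_m=se_m-p_2e_1 .
\]
We can write $A(p)=\sum_\omega p_\omega A_\omega$, where $A_3$ is the identity. The determinant is
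\[
D(p)=s^m-p_1^{m-1}p_2 ,
\]
which is positive on $\Delta(\Omega)$. In the coordinates $(s,p_1,p_2)$, it has degree one in $p_2$, with coprime coefficients $s^m$ and $-p_1^{m-1}$. So $D$ is an irreducible polynomial of degree $m$.

Let $f\succsim g$ if and only if $f-g$ belongs to
\[
K=\{(A_\omega\xi+a_\omega b)_{\omega\in\Omega}:\ \xi\in\R^m,\ a\in\R^3_+\}.
\]
This is a polyhedral convex cone, so $\succsim$ satisfies the basic axioms and transitivity. The vectors $\xi=\pm e_j$ give the indifferences of Example \ref{e:cycle}.

A compatible pair satisfies $u(A(p)\xi)=0$ for all $\xi$. Since $A(p)$ is invertible, $u$ vanishes on $\R^m$. Thus $(e_1,0,0)$ has value zero under every compatible pair. But it is not in $K$, since its third component would force $\xi=0$. So $\succsim$ has no unanimity representation.

Now take any $m$ lotteries. Their differences span a space of dimension less than $m$. Let $L$ be its projection on $\R^m$, and let $E'=(L\oplus\R b)^3$. This space contains the differences of all acts in the restriction. It suffices to prove the following.

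\begin{claim}
For every $\varphi\in E'\setminus K$, there is a pair with $p\otimes u\ge0$ on $K\cap E'$ and $(p\otimes u)(\varphi)<0$.
\end{claim}

\begin{proof}
Write $\varphi=(y_\omega+a_\omega b)_\omega$ with $y_\omega\in L$. If some $a_\omega$ is negative, let $p$ be concentrated on $\omega$, with $u(b)=1$ and $u=0$ on $\R^m$. So assume that $a\ge0$. Put
\[
y(p)=\sum_\omega p_\omega y_\omega,\qquad W=\{\xi\in\R^m:\ A_\omega\xi\in L\text{ for all }\omega\}.
\]
Since $A_3$ is the identity, $W\subset L$, and so $d=\dim W<m$.

Suppose that $y(p)\notin A(p)W$ for some $p\in\Delta(\Omega)$. Choose $u$ that vanishes on $A(p)W$ and at $b$, with $u(y(p))<0$. Then $p\otimes u$ vanishes on $K\cap E'$ and is negative at $\varphi$, as required.

Otherwise $\xi(p)=A(p)^{-1}y(p)$ lies in $W$ for all $p\in\Delta(\Omega)$. The coordinates of $\xi(p)$ are rational functions of $p\in\R^3$, homogeneous of degree zero. So $\xi(p)\in W$ on the whole open positive orthant. We show that $\xi(p)$ is constant. This is clear if $d=0$.

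Let $d\ge1$. By Cramer's rule, $D(p)\xi(p)$ is a polynomial. Since $A(p)$ is injective on $W$ for $p\in\Delta(\Omega)$, the matrix of its restriction to $W$ has a $d\times d$ minor $D'(p)$ that is a nonzero polynomial of degree $d$. Cramer's rule for the corresponding $d$ equations of $A(p)\xi(p)=y(p)$ shows that $D'(p)\xi(p)$ agrees with a polynomial on an open set. So it equals that polynomial as a rational function.

The reduced denominator of each coordinate of $\xi(p)$ therefore divides both $D$ and $D'$. Since $D$ is irreducible of degree $m>d$, this denominator is constant. Thus $\xi(p)$ is a polynomial that is homogeneous of degree zero, that is, a constant vector $\xi$. Then $y_\omega=A_\omega\xi$ for all $\omega$, and $\varphi\in K$. This is a contradiction.
\end{proof}

\subsection*{C.6 Proof of Proposition \ref{p:general}}

Let $K$ be the convex cone of Claim \ref{c:cone}, and fix $u\in\mathcal U$. For $\varphi\in E$, write $u\varphi=(u(\varphi(\omega)))_\omega\in\R^\Omega$. Let $G=uK+\R^\Omega_+$.

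By Claim \ref{c:cone}, $f$ withstands $g$ under $u$ if and only if, whenever $u(x)>u(y)$, there is $\psi\in E$ with $u\psi\ge0$ and $f-g+(x-y)-\psi\in K$. This says that $u(f-g)+\delta\mathbf 1\in G$ for all small $\delta>0$. Since $G+\R^\Omega_+=G$, it is equivalent to $u(f-g)$ lying in the closure of $G$.

Up to positive multiples, the nonzero linear functionals that are nonnegative on $G$ are the priors $p$ for which $(p,u)$ is compatible. By separation in $\R^\Omega$, $f$ withstands $g$ under $u$ if and only if $V_{p,u}(f)\ge V_{p,u}(g)$ for all such $p$.

The condition in the proposition therefore says that the compatible pairs with utility in $\mathcal U$, together with one pair with constant utility, represent $\succsim$. Every representation consists of compatible pairs, so this holds if and only if a representation of the stated kind exists.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

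Aliprantis, C. D., and K. C. Border (2006). \emph{Infinite Dimensional Analysis}, 3rd ed. Springer.

Baucells, M., and L. S. Shapley (2008). Multiperson utility. \emph{Games and Economic Behavior} 62.

Bewley, T. F. (2002). Knightian decision theory. Part I. \emph{Decisions in Economics and Finance} 25.

Chambers, C. P., F. Echenique and E. Shmaya (2014). The axiomatic structure of empirical content. \emph{American Economic Review} 104.

Dubra, J., F. Maccheroni and E. A. Ok (2004). Expected utility theory without the completeness axiom. \emph{Journal of Economic Theory} 115.

Ehrenfeucht, A. (1961). An application of games to the completeness problem for formalized theories. \emph{Fundamenta Mathematicae} 49.

Evren, \"O. (2014). Scalarization methods and expected multi-utility representations. \emph{Journal of Economic Theory} 151.

Galaabaatar, T., and E. Karni (2013). Subjective expected utility with incomplete preferences. \emph{Econometrica} 81.

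Hara, K., and G. Riella (2023). Multiple tastes and beliefs with an infinite prize space. \emph{Economic Theory} 76.

Klee, V. L. (1953). Convex sets in linear spaces. III. \emph{Duke Mathematical Journal} 20.

Larson, D. R. (1988). Reflexivity, algebraic reflexivity and linear interpolation. \emph{American Journal of Mathematics} 110.

Lehrer, E., and R. Teper (2011). Justifiable preferences. \emph{Journal of Economic Theory} 146.

McCarthy, D., K. Mikkola and T. Thomas (2021). Expected utility theory on mixture spaces without the completeness axiom. \emph{Journal of Mathematical Economics} 97.

Nakamura, K., and S. Yanagita (2025). Preferences with multiple forecasts. arXiv:2504.04368.

Nau, R. (2006). The shape of incomplete preferences. \emph{Annals of Statistics} 34.

Ok, E. A., P. Ortoleva and G. Riella (2012). Incomplete preferences under uncertainty: Indecisiveness in beliefs versus tastes. \emph{Econometrica} 80.

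Phelps, R. R. (2001). \emph{Lectures on Choquet's Theorem}, 2nd ed. Springer.

Riella, G. (2015). On the representation of incomplete preferences under uncertainty with indecisiveness in tastes and beliefs. \emph{Economic Theory} 58.

Scott, D., and P. Suppes (1958). Foundational aspects of theories of measurement. \emph{Journal of Symbolic Logic} 23.

Seidenfeld, T., M. J. Schervish and J. B. Kadane (1995). A representation of partially ordered preferences. \emph{Annals of Statistics} 23.

\endgroup
\end{document}
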